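\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\spn}{\operatorname{span}}

\title{A classification of the assumptions that identify average treatment effects using instrumental variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A valid instrumental variable only bounds the average treatment effect (ATE), so every point estimate rests on a further assumption. Many sufficient assumptions are known, notably the two additive no-interaction conditions of Wang and Tchetgen Tchetgen. We determine what is necessary. We consider all assumptions, on any scale and with any number of unknown constants, that leave the distribution of the unmeasured confounder unrestricted and meet a mild continuity condition. With binary variables, and apart from explicit exceptional cases, such an assumption identifies the ATE only if it imposes a linear relation on the latent treatment probabilities or on the latent outcome risks. The counterfactual means that these assumptions can deliver form an explicit hyperbola, cut off by the natural bounds. This yields an exhaustive one-parameter sensitivity analysis with multiply robust estimating functions. The two additive conditions are the only single no-interaction assumptions that identify the ATE for every relevant instrument and preserve the null, and their disjunction cannot be weakened. We also give necessary conditions for non-binary instruments, treatments and outcomes.
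\end{abstract}

\section{Introduction}

When treatment is not randomized, treated and untreated subjects may differ in ways that the investigator has not recorded, and no adjustment for measured covariates removes the resulting bias. An instrumental variable (IV) offers a partial remedy, since it shifts treatment without being otherwise related to the outcome. A valid instrument confines the average treatment effect (ATE) to an interval (Robins, 1989; Manski, 1990; Balke and Pearl, 1997), but it does not determine it. An analysis that reports a single number has therefore assumed something more.

The classical choice is a pair of linear equations for the treatment $D$ and the outcome $Y$, in which an unmeasured confounder $U$ enters additively. For a binary instrument $Z$ and a binary treatment, Wang and Tchetgen Tchetgen (2018) showed that one feature of either equation is enough. Within levels of the measured covariates, the ATE equals the Wald ratio if either
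\begin{enumerate}
\item[A5.a] $P(D=1\mid Z=1,U)-P(D=1\mid Z=0,U)$ does not depend on $U$; or
\item[A5.b] $E[Y(1)-Y(0)\mid U]$ does not depend on $U$.
\end{enumerate}
We keep their labels. Both conditions are additive, and additivity is an awkward requirement for probabilities. One would like to know what else could have been assumed, and how different the answer could have been.

One response is to change the target to the effect among compliers (Imbens and Angrist, 1994). Another is to look for more sufficient conditions. Cui and Tchetgen Tchetgen (2021) and Hartwig et al.\ (2023) replace A5.a and A5.b by a lack of association between the two contrasts. Multiplicative and logistic treatment models identify effects in particular subpopulations (Liu et al., 2025; Tchetgen Tchetgen, 2024), and the additive conditions extend to general instruments (Chen et al., 2025; Dong et al., 2025). On the negative side, several specific models for discrete outcomes are known not to be point identified (Chesher, 2010; Clarke and Windmeijer, 2012).

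The closest general results are those of Goff (2024) and Navjeevan et al.\ (2023), who give necessary and sufficient conditions for identification in potential outcome models built on a given restriction of selection behavior. Goff also enumerates the restrictions that succeed when outcomes are left unrestricted. Our question concerns a different class. We allow an assumption to restrict treatment, outcome or the relation between them, to be nonlinear, and to contain unknown constants, so that the model it defines is typically not convex. What we ask of it is that it not restrict the distribution of $U$. In this respect our work is an IV counterpart of the theorem of Chamberlain (2010), which singles out the logit model among binary panel models with unrestricted individual effects.

We prove four main results for binary $Z$, $D$ and $Y$. First, identification forces linearity, up to exceptions that we list (Theorem \ref{thm:linear}). In particular, logit and probit models with a confounder of unknown distribution do not identify the ATE. Second, we find exactly the set of answers that identifying assumptions can give. The IV model leaves a rectangle of values for $(E[Y(0)],E[Y(1)])$, but these answers fill only a curve, which is computable from the data (Theorem \ref{thm:curve}). Third, we list all single no-interaction assumptions, on any smooth scale, that identify the ATE for every relevant instrument. Only A5.a and A5.b preserve the null (Theorem \ref{thm:single}). Fourth, the condition ``A5.a or A5.b'' cannot be weakened (Theorem \ref{thm:max}).

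Section \ref{sec:frame} defines the class of assumptions. Section \ref{sec:id} gives the necessary conditions, and Section \ref{sec:attain} develops their consequences. Section \ref{sec:general} treats non-binary variables, Section \ref{sec:num} contains two numerical illustrations, and Section \ref{sec:disc} discusses the scope of the results. Proofs are collected in the Appendix.

\section{Framework and notation}\label{sec:frame}

Until Section \ref{sec:general}, $Z$, $D$ and $Y$ are binary. We use the IV model of Wang and Tchetgen Tchetgen (2018). With measured covariates $X$, it consists of consistency, the exclusion restriction $Y(z,d)=Y(d)$, and
\[
Z\ind U\mid X,\qquad Y(d)\ind(D,Z)\mid(X,U).
\]
We work within one level of $X$ and omit it from the notation, except in Section \ref{sec:mr}. The \emph{profile} of a stratum $U=u$ is $x=(p,\mu)=(p_0,p_1,\mu_0,\mu_1)$, where
\[
p_z=P(D=1\mid Z=z,U=u),\qquad \mu_d=E[Y(d)\mid U=u].
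\]
We assume positivity, so that profiles lie in $\Theta=(0,1)^4$. A \emph{population} is a distribution on $\Theta$. Every such distribution arises in the IV model: take $U$ to be the profile itself. A population determines the \emph{observed law}
\[
f_z(y,d)=P(Y=y,D=d\mid Z=z)=E\big[p_z^d(1-p_z)^{1-d}\mu_d^y(1-\mu_d)^{1-y}\big].
\]
This mixture representation is the one used to derive bounds by Dawid (2003) and Ramsahai (2012). The observed law is equivalent to the six moments
\[
\pi_z=E[p_z],\qquad m_{1z}=E[p_z\mu_1],\qquad m_{0z}=E[(1-p_z)\mu_0],\qquad z=0,1.
\]
The targets are $\theta=(\theta_0,\theta_1)$, with $\theta_d=E[\mu_d]=E[Y(d)]$, and $ATE=\theta_1-\theta_0$. Write $c=p_1-p_0$ and $\tau=\mu_1-\mu_0$. The effects of the instrument on treatment and outcome are $\delta^D=E[c]$ and $\delta^Y=E[c\tau]$. The instrument is \emph{relevant} if $\delta^D\ne0$, and the Wald ratio is then $\delta=\delta^Y/\delta^D$. Confounding is summarized by the $2\times2$ matrix $C$ with entries
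\begin{equation}\label{eq:C}
C_{z0}=\Cov(p_z,\mu_0)=(1-\pi_z)\theta_0-m_{0z},\qquad
C_{z1}=\Cov(p_z,\mu_1)=m_{1z}-\pi_z\theta_1 .
\end{equation}

An assumption about mechanisms says which strata can occur together. It does not say how frequent they are.

\begin{definition}
A \emph{structural assumption} is a family $\cS$ of subsets of $\Theta$. A population satisfies $\cS$ if it is concentrated on some member of $\cS$.
\end{definition}

For example, A5.a is the family of level sets of $c$, and A5.b is the family of level sets of $\tau$. The analyst does not know which member is the true one. The next condition expresses that the constants in an assumption are unknown: any one profile can be perturbed, provided the others adjust.

\begin{definition}
A structural assumption $\cS$ is \emph{flexible} if the following holds for all $S\in\cS$ and distinct $x,x_1,\dots,x_r\in S$. There are continuous maps $g_1,\dots,g_r$ from a neighborhood of $x$ into $\Theta$ such that $g_i(x)=x_i$ and, for each $x'$ in that neighborhood, $\{x',g_1(x'),\dots,g_r(x')\}$ lies in some member of $\cS$.
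\end{definition}

Let $h$ be a continuously differentiable map from an open subset of $\Theta$ to $\R^j$, with surjective derivative. Its level sets form a flexible assumption: take $g_i=\sigma_i\circ h$, where $\sigma_i$ is a local right inverse of $h$ through $x_i$. This covers absence of interaction with $U$ on the difference, ratio, odds ratio or probit scale, in either equation. It also covers conjunctions of such conditions, and strict inequalities such as $p_1>p_0$. Latent class models, latent index models with unknown intercepts, and unions of flexible assumptions are flexible too.

We say that $\cS$ \emph{identifies a parameter under relevance} if any two populations that satisfy $\cS$ and share an observed law with $\delta^D\ne0$ give the parameter the same value. Some familiar formulas fail on a further thin set of laws, so our necessary conditions use a weaker notion. We say that $\cS$ \emph{identifies} the parameter if the same holds with $\{\delta^D\neq0\}$ replaced by some open set $\mathcal P$ of observed laws that contains the law of the point mass at $x$ for a dense set of $x\in\Theta$.

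\section{Identification of the average treatment effect}\label{sec:id}

Throughout, $\ell$ and $k$ denote nonconstant affine functions. We call a subset of $\Theta$ of the form $\{\ell(p)=0\}$ a \emph{treatment line}, one of the form $\{k(\mu)=0\}$ an \emph{outcome line}, and one of the form $\{p=p^*\}\cup\{\mu=\mu^*\}$ a \emph{cross}.

\begin{theorem}\label{thm:linear}
Let $\cS$ be a flexible assumption and let $S\in\cS$.
\begin{enumerate}
\item[(i)] If $\cS$ identifies the ATE, then either $S$ lies in the union of a treatment line and an outcome line, or there are constants with $\kappa^2\ne\kappa_0\kappa_1$ such that, on $S$,
\begin{equation}\label{eq:recip}
\mu_0=\alpha_0+\frac{\kappa(1-p_0)+\kappa_0p_0}{p_1-p_0},\qquad
\mu_1=\alpha_1+\frac{\kappa p_0+\kappa_1(1-p_0)}{p_1-p_0}.
\end{equation}
\item[(ii)] If $\cS$ identifies $\theta$ and $S$ does not have exactly three elements, then $S$ lies in a treatment line, an outcome line or a cross. Consequently $\det C=0$ for every population on $S$.
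\end{enumerate}
\end{theorem}

The sets in $\cS$ need not be smooth, connected or indexed by finitely many parameters, and no regularity is required of the identifying formula. In most models $S$ is \emph{analytic}, by which we mean the image of a connected open subset of a Euclidean space under a real-analytic map. A product $\ell(p)k(\mu)$ vanishes on such a set only if one factor does. Part (i) then says that $S$ lies in a single treatment line or outcome line, unless it obeys \eqref{eq:recip}.

\begin{corollary}
Let $p_z=\Phi_D(a_z+U)$ and $\mu_d=\Phi_Y(\beta_d+\lambda U)$, where each link is the logistic or the normal distribution function and the intercepts are unknown. If the distribution of $U$ on $\R$ is unrestricted, the ATE is not identified, even when $\lambda\ne0$ is known.
\end{corollary}

Indeed, take $a_0\ne a_1$ and $\beta_0\ne\beta_1$. The curves traced by $p$ and by $\mu$ join $(0,0)$ to $(1,1)$ without lying on the diagonal, so neither lies in a line. If \eqref{eq:recip} held, then multiplying it by $p_1-p_0$ and letting $U\to\pm\infty$ would give $\kappa=\kappa_0=\kappa_1=0$.

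\begin{remark}\label{rem:recip}
Relation \eqref{eq:recip} makes the outcome risks an exact function of the treatment probabilities, with a pole where the instrument has no effect. It is hard to imagine a scientific argument for it, but it cannot be dropped from part (i). If $\kappa_0=\kappa_1=0$, $\kappa\ne0$ is fixed and $\alpha_0,\alpha_1$ are unknown, it is a flexible assumption that identifies the ATE; see Appendix \ref{app:linear}.
\end{remark}

\begin{remark}
Theorem \ref{thm:linear} also applies to a real-valued outcome, for assumptions on $(p,\mu)$ that identify the target under relevance. Its proof uses only profiles near finitely many points at a time, and these can be realized by an outcome taking two fixed values.
\end{remark}

\section{Attainable estimands and uniqueness of the additive assumptions}\label{sec:attain}

\subsection{The attainable values}

Fix an observed law with $\delta^D\ne0$ and all $f_z(y,d)>0$. Define
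\[
\eta_1=\frac{m_{11}-m_{10}}{\delta^D},\quad
\eta_0=\frac{m_{00}-m_{01}}{\delta^D},\quad
b_1=m_{1z}-\pi_z\eta_1,\quad
b_0=m_{0z}-(1-\pi_z)\eta_0 .
\]
Neither $b_0$ nor $b_1$ depends on $z$, and $\delta=\eta_1-\eta_0$. Let $\mathcal H$ be the hyperbola
\begin{equation}\label{eq:H}
(\theta_0-\eta_0-b_0)(\theta_1-\eta_1-b_1)=b_0b_1,
\end{equation}
and let $\mathcal R$ be the open rectangle of natural bounds,
\[
\max_z f_z(1,d)<\theta_d<1-\max_z f_z(0,d),\qquad d=0,1.
\]
For $s\ne0$, put
\begin{equation}\label{eq:thetas}
\theta_0(s)=\eta_0+(1+1/s)b_0,\qquad \theta_1(s)=\eta_1+(1+s)b_1 .
\end{equation}
When $b_0b_1\ne0$, these points make up all of $\mathcal H$. Let $\cS_s$ be the assumption that $p_1\neq p_0$ and
\begin{equation}\label{eq:Ss}
\gamma=\frac{1-(1+s)p_0}{p_1-p_0}\quad\text{does not depend on }U.
\end{equation}
Finally, call $\cS$ a \emph{three-class assumption} if it has a member with exactly three elements that lies in no larger member.

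\begin{theorem}\label{thm:curve}
\quad
\begin{enumerate}
\item[(i)] Let $\cS$ be a flexible assumption that identifies $\theta$ and is not a three-class assumption. Every population that satisfies $\cS$ and has the given observed law has $\theta\in\mathcal H\cap\mathcal R$.
\item[(ii)] For each $s\ne0$, the assumption $\cS_s$ is flexible and identifies $\theta=\theta(s)$ under relevance. It is compatible with the observed law if and only if $\theta(s)\in\mathcal R$.
\end{enumerate}
Hence, if $b_0b_1\ne0$, the values of $\theta$ delivered by the assumptions in (i) are exactly the points of $\mathcal H\cap\mathcal R$.
\end{theorem}

By Theorem \ref{thm:linear}(i), the conclusion of part (i) also holds for a flexible assumption that identifies only the ATE, provided its members are analytic and do not obey \eqref{eq:recip}.

When $b_0b_1\ne0$, every assumption covered by the theorem therefore returns
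\begin{equation}\label{eq:ATEs}
ATE(s)=\delta+(1+s)b_1-(1+1/s)b_0
\end{equation}
for some $s$, which may depend on the observed law. Varying $s$ is a sensitivity analysis over the whole class. The Wald ratio occurs at $s=-1$, which corresponds to A5.a, and at $s=b_0/b_1$, which corresponds to A5.b. As $s\to\infty$, condition \eqref{eq:Ss} becomes the multiplicative model of Liu et al.\ (2025). If $b_0b_1<0$, then $|sb_1-b_0/s|\ge2|b_0b_1|^{1/2}$. There is then an open interval of length $4|b_0b_1|^{1/2}$, centered at $\delta+b_1-b_0$, that contains no attainable value of the ATE.

Equation \eqref{eq:H} has a simple reading when the instrument is causal and there are no defiers. Then $\eta_d$ is the mean of $Y(d)$ among compliers. Let $y_d^A$ and $y_d^N$ be its means among always takers and never takers. Substitution turns \eqref{eq:H} into
\begin{equation}\label{eq:collinear}
(y_0^A-\eta_0)(y_1^N-\eta_1)=(y_1^A-\eta_1)(y_0^N-\eta_0).
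\end{equation}
Thus the three compliance types have collinear pairs of counterfactual means. The two unidentified means $y_0^A$ and $y_1^N$, which Locher et al.\ (2026) vary freely, are tied together. The control function estimators of Brinch et al.\ (2017) and Kline and Walters (2019) that take $\mu_0$ and $\mu_1$ to be affine in one function of $U$ also have $\det C=0$, so their estimands lie on $\mathcal H$ as well.

\subsection{No interaction on an arbitrary scale}

Let $h:\Theta\to\R$ be continuously differentiable, with a gradient that never vanishes. We call the statement that $h(p,\mu)$ does not depend on $U$ a \emph{single no-interaction assumption}. The function $h$ may involve all four coordinates. We say that the assumption \emph{preserves the null} if every population that satisfies it, with $\delta^D\ne0$ and $\delta^Y=0$, has $ATE=0$. This property keeps an analysis from reporting an effect of an inert treatment when the assumption is wrong.

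\begin{theorem}\label{thm:single}
A single no-interaction assumption identifies the ATE under relevance if and only if one of the following holds:
\begin{enumerate}
\item[(a)] each level set of $h$ is $\{p\in L\}$, for a line $L$ that either is the diagonal or contains neither $(0,0)$ nor $(1,1)$;
\item[(b)] the level sets of $h$ are those of $\mu_1-\beta\mu_0$, for a fixed $\beta\ne0$.
\end{enumerate}
Among these assumptions, only A5.a and A5.b preserve the null.
\end{theorem}

\subsection{Weakening the additive assumptions}

The next result requires neither flexibility nor smoothness.

\begin{theorem}\label{thm:max}
Let $\cS$ be a structural assumption that is implied by A5.a or is implied by A5.b. If $\cS$ identifies the ATE under relevance, then every population that satisfies $\cS$ satisfies A5.a or A5.b.
\end{theorem}

Hence the disjunction used by Wang and Tchetgen Tchetgen is the unique weakest structural assumption that extends either of its parts and still identifies the ATE, by any formula. The condition $\Cov(c,\tau)=0$ of Cui and Tchetgen Tchetgen (2021) is weaker, but it restricts the distribution of $U$.

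\begin{remark}
The disjunction is refutable. The equal mixture of the profiles $(0.2,0.8,0.2,0.8)$ and $(0.7,0.3,0.8,0.2)$ has $\delta=3$, so its observed law is compatible with the IV model but with neither A5.a nor A5.b. This corrects Proposition 1(ii) of Wang and Tchetgen Tchetgen (2018, arXiv version).
\end{remark}

\subsection{Multiply robust estimation}\label{sec:mr}

The multiple robustness found by Wang and Tchetgen Tchetgen extends to the whole family \eqref{eq:ATEs}. Restore the covariates, fix $s\ne0$, and regard $\eta_d$, $b_d$ and $\gamma=\{1-(1+s)\pi_0\}/\delta^D$ as functions of $X$. If $\cS_s$ holds at each level of $X$, the marginal ATE is $\Delta_s=E[\theta_1(s)-\theta_0(s)]$. Let $f(Z\mid X)$ be the conditional mass function of the instrument, and define
\[
R_1=D(Y-\eta_1)-b_1,\qquad R_0=(1-D)(Y-\eta_0)-b_0,
\]
\[
\psi_s=\theta_1(s)-\theta_0(s)+\frac{(1+s)(1-Z)+(2Z-1)\gamma}{f(Z\mid X)}\Big(R_1-\frac{R_0}{s}\Big).
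\]

\begin{proposition}\label{prop:mr}
Evaluate $\psi_s$ at working versions of $(\eta_0,\eta_1,b_0,b_1,\gamma,f)$. Suppose that the true and working functions are bounded, with both versions of $f$ bounded away from zero. Then $E[\psi_s]=\Delta_s$ if the working versions are correct for at least one of the sets
\[
\{\eta_0,\eta_1,b_0,b_1\},\qquad\{\gamma,f\},\qquad\{\eta_0,\eta_1,f\}.
\]
\end{proposition}

At $s=-1$, the function $\psi_s-\Delta_s$ is their efficient influence function for the average Wald estimand.

\section{General instruments, treatments and outcomes}\label{sec:general}

Now let each of $Z$, $D$ and $Y$ take finitely many values, at least two. A profile is $x=(p,F)$, where $p_{d\mid z}=P(D=d\mid Z=z,U=u)$ and $F_d$ is the distribution of $Y(d)$ given $U=u$. The space $\Theta$ is a product of open simplices, viewed as an open convex subset of a Euclidean space. The definitions of Section \ref{sec:frame} carry over, and we write $\mu$ for $F$ when $Y$ is binary.

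\begin{theorem}\label{thm:general}
\quad
\begin{enumerate}
\item[(i)] Let $Z$ and $D$ be binary. If a flexible assumption identifies the distributions of $Y(0)$ and $Y(1)$, then each of its members lies in a set $\{\ell(p)=0\}\cup\{k(F)=0\}$.
\item[(ii)] Let $Z$, $D$ and $Y$ have any numbers of levels. Suppose that a single no-interaction assumption identifies some nonconstant affine functional of the counterfactual distributions $E[F]$. Then either all level sets of $h$ have the form $\{\ell(p)=0\}$, or all have the form $\{k(F)=0\}$.
\item[(iii)] Let $Z$ have three levels, and let $D$ and $Y$ be binary. Let $S$ be an analytic member of a flexible assumption that identifies $\theta$, and suppose that $S$ lies in no set $\{\ell(p)=0\}$ or $\{k(\mu)=0\}$. Then there is a scalar index $t$, a ratio of analytic functions of the variable parameterizing $S$, with the following property. The probabilities $p_0,p_1,p_2$ are ratios of polynomials in $t$ of degree at most three with a common denominator, and $\mu_0,\mu_1$ are ratios of polynomials in $t$ of degree at most two with a common denominator.
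\end{enumerate}
\end{theorem}

By part (ii), a causal odds ratio that is constant in $U$ identifies neither the ATE nor either counterfactual mean, however many levels the instrument has.

The family in part (iii) contains a familiar model, and it shows that Theorem \ref{thm:linear} needs the instrument to be binary. Suppose that $\logit p_z=a_z+U$ and $\logit\mu_d=\beta_d+U$, so that $t=e^U$. Then $(1-p_z)\mu_1=e^{\beta_1-a_z}p_z(1-\mu_1)$ and $p_z(1-\mu_0)=e^{a_z-\beta_0}(1-p_z)\mu_0$. Taking expectations and multiplying gives
\[
\{\theta_1-f_z(1,1)\}\{1-\theta_0-f_z(0,0)\}=e^{\beta_1-\beta_0}f_z(0,1)f_z(1,0),\qquad z=0,1,2.
\]
At a point mass, the Jacobian of this system in $(\theta_1,\theta_0,e^{\beta_1-\beta_0})$ has columns proportional to $p_z$, $1-p_z$ and $p_z(1-p_z)$. It is nonsingular when the $p_z$ are distinct. By the implicit function theorem, this nonlinear assumption identifies $\theta$ once profiles are confined to a small ball around such a point.

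\section{Two numerical illustrations}\label{sec:num}

Table \ref{tab:law} gives an observed law that can be generated by 20\% always takers, 20\% never takers and 60\% compliers. The sharp bounds on the ATE are $[-0.04,0.36]$. Here $\eta_0=\eta_1=0.5$ and $b_1=-b_0=0.08$, so that $ATE(s)=0.16+0.08(s+1/s)$. The condition $\theta(s)\in\mathcal R$ reads $0.8<|s|<1.25$. By Theorem \ref{thm:curve}, the attainable values of the ATE are
\[
(-0.004,\,0]\ \cup\ [0.32,\,0.324).
\]
They occupy 2\% of the sharp bounds. For this law, the choice of an identifying assumption is essentially a choice between two answers.

\begin{table}[ht]
\centering
\caption{An observed law for which few values of the ATE are attainable}\label{tab:law}
\begin{tabular}{ccccc}
\toprule
$z$ & $f_z(1,1)$ & $f_z(0,1)$ & $f_z(1,0)$ & $f_z(0,0)$\\
\midrule
0 & 0.18 & 0.02 & 0.32 & 0.48\\
1 & 0.48 & 0.32 & 0.02 & 0.18\\
\bottomrule
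\end{tabular}
\end{table}

The reduction can be much smaller when $b_0b_1>0$. For the effect of insurance on health care use in the Oregon experiment, Locher et al.\ (2026) report $\pi_0=0.13$, $1-\pi_1=0.57$, $\eta_0=0.51$, $\eta_1=0.70$, $y_1^A=0.81$ and $y_0^N=0.56$, with bounds $[-0.29,0.42]$. We treat these rounded estimates as exact. Then $b_0=0.0285$, $b_1=0.0143$, and the attainable values form approximately the interval $(-0.22,0.34)$. A nonpositive ATE requires $s<-12$. The line through the three compliance types in \eqref{eq:collinear} has slope $sb_1/b_0$, so the treated mean would have to fall more than six times as fast as the untreated mean rises.

\section{Discussion}\label{sec:disc}

With a binary instrument, the linearity of the known no-interaction conditions is forced by the problem. An analyst who will not model the distribution of the confounder must, outside the listed exceptions, assume a linear relation in one of the two equations. If the assumption is a single no-interaction condition that works for every relevant instrument and preserves the null, it must be A5.a or A5.b.

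Our results do not cover assumptions that restrict the distribution of $U$, such as bivariate probit models or conditions imposed only on population averages (Robins, 1994; Hern\'an and Robins, 2006). Nor do they cover restrictions that link different levels of $X$, or designs with one-sided noncompliance, which violate positivity. Three-class assumptions are excluded from Theorem \ref{thm:curve}. For instruments with four or more levels we have treated only single no-interaction assumptions. The classification of assumptions with several constraints in that setting, and with time-varying treatments, remains open.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Three lemmas}

The first lemma is stated in the setting of Section \ref{sec:general}. Call a function on $\Theta$ \emph{bi-affine} if it is affine in $p$ for fixed $F$ and affine in $F$ for fixed $p$. Given a base point $x$, write $\tilde p$, $\tilde F$ and $\tilde\mu$ for the coordinates centered at $x$. A bi-affine function is \emph{singular at $x$} if its value and gradient vanish there. Equivalently, it equals $\tilde p^TB\tilde F$ for some matrix $B$.

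Let $\cO$ be the span of the functions $p_{d\mid z}F_d(y)$. It contains the constants, and the expectations of its elements are equivalent to the observed law. It contains no nonconstant function of $F$ alone. To see this, extend its elements as polynomials and set $p_{d\mid z}=1$ for all $z$. Each element then depends only on $F_d$, and $d$ was arbitrary.

\begin{lemma}\label{lem:key}
Let $\cW\supset\cO$ be a linear space of bi-affine functions, and let $n=\dim\cW-\dim\cO$. Suppose that a flexible assumption $\cS$ identifies the expectations of the elements of $\cW$. Then, for every $S\in\cS$ and $x\in S$, there are $n$ linearly independent elements of $\cW$ that vanish on $S$ and are singular at $x$.
\end{lemma}

The proof uses a tangent space computation in the style of Terracini's lemma for secant varieties. It also uses the Borsuk--Ulam theorem: a continuous map from the unit sphere of $\R^{a+1}$ to $\R^a$ takes the same value at some pair of antipodal points (Matou\v sek, 2003).

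\begin{proof}
Choose $\phi=(\phi_1,\dots,\phi_{a+n})$ so that $(1,\phi_1,\dots,\phi_a)$ is a basis of $\cO$ and $(1,\phi)$ is a basis of $\cW$. Let $V\subset\R^{a+n}$ be spanned by the columns of the derivative $\phi'(x)$ and the vectors $\phi(x')-\phi(x)$, $x'\in S$. For $\lambda\perp V$, the function $\lambda^T\{\phi-\phi(x)\}$ vanishes on $S$ and is singular at $x$. It is nonzero if $\lambda\ne0$. So it suffices to show that $\dim V\le a$.

Suppose that $\dim V\ge a+1$. A profile is a smooth function of its products $p_{d\mid z}F_d(y)$, and hence of $(\phi_1,\dots,\phi_a)$. Therefore $\phi'(x)$ has full column rank $e=\dim\Theta$, and $e\le a$. Put $r=a+1-e$. Choose $x_1,\dots,x_r\in S$ such that the columns of $\phi'(x)$ and the vectors $\phi(x_i)-\phi(x)$ are linearly independent. Let $g_i$ be the maps given by flexibility. The columns of $\phi'(x')$ and the vectors $\phi(g_i(x'))-\phi(x')$ remain independent for $x'$ near $x$. After replacing $x$ by such an $x'$, and $x_i$ by $g_i(x')$, we may assume that the law of the point mass at $x$ belongs to $\mathcal P$.

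For small $u\in\R^e$ and small $w\in[0,\infty)^r$, consider the population with mass $w_i$ at $g_i(x+u)$ and the remaining mass at $x+u$. It satisfies $\cS$, and its observed law lies in $\mathcal P$. Its mean of $\phi$ is the continuous function
\[
\Gamma(u,w)=\phi(x+u)+\sum_iw_i\{\phi(g_i(x+u))-\phi(x+u)\}=\phi(x)+T(u,w)+o(|(u,w)|),
\]
where $T:\R^{a+1}\to\R^{a+n}$ is linear and injective.

Let $y^*\in\R^{a+1}$ have $u=0$ and every $w_i=2$. For small $\epsilon>0$, the map $y\mapsto\Gamma(\epsilon(y^*+y))$ is defined on the unit sphere. By the Borsuk--Ulam theorem, its first $a$ coordinates agree at some pair $\pm y$. The two corresponding populations have the same observed law. Their means of $\phi$ differ by $2\epsilon Ty+o(\epsilon)$, where the remainder is uniform in $y$. This difference is nonzero for small $\epsilon$, which contradicts identification.
\end{proof}

\begin{lemma}\label{lem:rook}
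If $g$ and $g'$ are functions on a set, and any two points agree in $g$ or in $g'$, then $g$ or $g'$ is constant.
\end{lemma}

\begin{proof}
If $g(x_1)\ne g(x_2)$, then $g'(x_1)=g'(x_2)$. Every point differs in $g$ from $x_1$ or from $x_2$, so it has this same value of $g'$.
\end{proof}

\begin{lemma}\label{lem:two}
In the binary model, fix $x^*\in\Theta$. Take numbers $\pi_z$, $m_{dz}$ and $\theta_d$ for which the matrix defined by the right-hand sides of \eqref{eq:C} equals $vw^T$. If this matrix is small enough and $(\pi,\theta)$ is close enough to $x^*$, then these numbers are the moments of a population on which $p-\pi$ is a multiple of $v$ and $\mu-\theta$ is a multiple of $w$.
\end{lemma}

\begin{proof}
Rescale $v$ and $w$ to have equal length, taking both to be zero if $vw^T=0$. Put mass $1/2$ at each of $(\pi,\theta)\pm(v,w)$. These points lie in $\Theta$, the mean is $(\pi,\theta)$, and the cross-covariance is $vw^T$. By \eqref{eq:C}, the $m_{dz}$ are as required.
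\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{app:linear}

\paragraph{Part (i).}
Apply Lemma \ref{lem:key} with $\cW=\cO+\R\tau$ and $n=1$. For each $x\in S$ we obtain a nonzero $q_x=\tilde p^TB_x\tilde\mu\in\cW$ that vanishes on $S$. Assume that $S$ is not covered by a treatment line and an outcome line. Then every $B_x$ is invertible, because a matrix of rank one would factor $q_x$ as $\ell(p)k(\mu)$.

\emph{Step 1: four points in general position.} Suppose that distinct $x',x''\in S$ have the same treatment part $p'$. Let $x=(p,\mu)\in S$ have $p\ne p'$. The nonzero vector $B_x^T(p'-p)$ is orthogonal to both $\mu'-\mu$ and $\mu''-\mu$, so $\mu$ lies on the line through $\mu'$ and $\mu''$. Then $S$ is covered by this outcome line and any treatment line through $p'$, a contradiction. Hence $p$ is injective on $S$, and by symmetry so is $\mu$. Since each $B_x$ is invertible, three points of $S$ are collinear in $p$ if and only if they are collinear in $\mu$.

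The treatment parts of $S$ do not lie in a line plus one point, as $S$ would again be covered. So they include four points with no three collinear. To find them, take a triangle among them. A point off its three side lines completes the quadruple. If there is none, two side lines each carry a further point; take these two points and the two vertices not shared by those sides. Call the resulting profiles $x_1,\dots,x_4$. No three of their outcome parts are collinear either.

\emph{Step 2: $\mu$ is a projective function of $p$.} Write $P=(1,p_0,p_1)^T$ and $M=(1,\mu_0,\mu_1)^T$. As both quadruples are in general position, there is an invertible matrix $G$ with $GP_i$ proportional to $M_i$ for $i=1,\dots,4$. Every bi-affine function can be written as $(GP)^TQM$ with a $3\times3$ matrix $Q$.

For $q_{x_1}$, singularity at $x_1$ gives $QM_1=0$ and $M_1^TQ=0$. Vanishing at $x_i$ gives $M_i^TQM_i=0$ for $i=2,3,4$. Thus $Q+Q^T$ induces a quadratic form on the plane $\R^3/\R M_1$ that vanishes in three different directions. It follows that $Q$ is antisymmetric, with kernel $\R M_1$. The same holds for $q_{x_2}$ and $q_{x_3}$, with kernels $\R M_2$ and $\R M_3$. Since $M_1,M_2,M_3$ are independent, these three matrices span all antisymmetric $3\times3$ matrices. So $(GP)^TQM$ belongs to $\cW$ and vanishes on $S$ for every antisymmetric $Q$. In particular, $GP$ is a nonzero multiple of $M$ everywhere on $S$.

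\emph{Step 3: the form of $G$.} The linear functional
\[
\Lambda(q)=\frac{\partial q}{\partial\mu_0}\Big|_{p=(1,1)}+\frac{\partial q}{\partial\mu_1}\Big|_{p=(0,0)}
\]
vanishes at $1$, $p_z$, $p_z\mu_1$, $(1-p_z)\mu_0$ and $\tau$, and hence on $\cW$. Let $e_0,e_1,e_2$ be the standard basis, $P_A=(1,1,1)^T$ and $P_N=(1,0,0)^T$. By Step 2, $(GP_A)^TQe_1+(GP_N)^TQe_2=0$ for all antisymmetric $Q$. Equivalently, $GP_A\times e_1+GP_N\times e_2=0$. This forces
\[
GP_A=(0,\kappa_0,\kappa)^T,\qquad GP_N=(0,\kappa,\kappa_1)^T
\]
for some constants. As $G$ is invertible, $\kappa^2\ne\kappa_0\kappa_1$, and we can scale $G$ so that $Ge_2=(1,\alpha_0,\alpha_1)^T$. Since $P=p_0P_A+(1-p_0)P_N+ce_2$, the first coordinate of $GP$ is $c$. Hence $c\ne0$ and $GP=cM$ on $S$, which is \eqref{eq:recip}.

\paragraph{Part (ii).}
Apply Lemma \ref{lem:key} with $\cW=\cO+\R\mu_0+\R\mu_1$ and $n=2$.

Suppose first that some $x_1,x_2,x_3\in S$ are collinear neither in $p$ nor in $\mu$. Let $\lambda_i(p)$ and $\rho_i(\mu)$ be the barycentric coordinates of the two triangles. The functions singular at $x_1$ are spanned by the $\lambda_i\rho_j$ with $i,j\in\{2,3\}$. Those that also vanish at $x_2$ and $x_3$ are spanned by $\lambda_2\rho_3$ and $\lambda_3\rho_2$. By Lemma \ref{lem:key}, both products vanish on $S$. Arguing likewise at $x_2$ and $x_3$, we get $\lambda_i\rho_j=0$ on $S$ for all $i\ne j$. At any point of $S$, some $\lambda_i$ is nonzero. Then $\rho_j=0$ for $j\ne i$, so $\rho_i=1$, and so $\lambda_j=0$ for $j\ne i$. The point is $x_i$. Thus $S=\{x_1,x_2,x_3\}$, which was excluded.

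Hence every triple in $S$ is collinear in $p$ or in $\mu$. Fix a base point $x\in S$, and let $S'$ be the set of points of $S$ with $\tilde p\ne0$ and $\tilde\mu\ne0$. If $S'$ is empty, $S$ lies in a cross. Otherwise, any two points of $S'$ have parallel $\tilde p$ or parallel $\tilde\mu$. By Lemma \ref{lem:rook} and symmetry, we may assume that the treatment parts of $x$ and of $S'$ lie on one line $L$. Then every point of $S''=S\cap\{\tilde\mu\ne0\}$ has $p\in L$.

If $S$ does not lie in the treatment line $\{p\in L\}$, take $x^\circ\in S$ outside it. This point has $\tilde\mu=0$. Two points of $S''$ with different treatment parts are not collinear in $p$ with $x^\circ$, so they have parallel $\tilde\mu$. By Lemma \ref{lem:rook}, either $p$ is constant on $S''$ and $S$ lies in a cross, or all $\tilde\mu$ are parallel and $S$ lies in an outcome line.

On a treatment line the rows of $C$ are dependent, and on an outcome line its columns are. On a cross, $(p-p^*)(\mu-\mu^*)^T=0$, so that $C=-(\pi-p^*)(\theta-\mu^*)^T$. In each case $\det C=0$. \qed

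\paragraph{The example in Remark \ref{rem:recip}.}
The assumption consists of the level sets of $(\mu_0-\kappa(1-p_0)/c,\ \mu_1-\kappa p_0/c)$ on $\{c\ne0\}$, so it is flexible. Multiplying \eqref{eq:recip} by $c$ and taking expectations gives $\alpha_0=\eta_0-\kappa(1-\pi_0)/\delta^D$ and $\alpha_1=\eta_1-\kappa\pi_0/\delta^D$. Also $p_0(\mu_0-\alpha_0)=(1-p_0)(\mu_1-\alpha_1)$. Taking expectations of this identity gives
\[
ATE=m_{10}-m_{00}+\alpha_1(1-\pi_0)-\alpha_0\pi_0=\delta+b_1-b_0 .
\]

\subsection{Proof of Theorem \ref{thm:curve}}

\paragraph{Part (i).}
Put $t_d=\theta_d-\eta_d$. By \eqref{eq:C}, $C_{z0}=(1-\pi_z)t_0-b_0$ and $C_{z1}=b_1-\pi_zt_1$. Therefore
\[
\det C=\delta^D(b_1t_0+b_0t_1-t_0t_1).
\]
The population is concentrated on a member of $\cS$ that does not have exactly three elements. So $\det C=0$ by Theorem \ref{thm:linear}(ii), and this is \eqref{eq:H}. By positivity, $P(Y(d)=y)>f_z(y,d)$ for all $y$, $d$ and $z$, which says that $\theta\in\mathcal R$.

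\paragraph{Part (ii).}
The derivatives of the ratio in \eqref{eq:Ss} in the directions $(0,1)$ and $(1,1)$ are $-\{1-(1+s)p_0\}/c^2$ and $-(1+s)/c$. They never vanish together, so $\cS_s$ is flexible. Under $\cS_s$,
\begin{equation}\label{eq:line}
1=(1+s)p_0+\gamma c,\qquad\text{or equivalently}\qquad s=(1+s)(1-p_0)-\gamma c .
\end{equation}
Taking expectations gives $\gamma\delta^D=1-(1+s)\pi_0$. Multiply the first equation by $\mu_1$ and the second by $\mu_0$, and use $E[c\mu_d]=\delta^D\eta_d$. This gives
\begin{equation}\label{eq:sol}
\theta_1=(1+s)m_{10}+\gamma\delta^D\eta_1,\qquad s\theta_0=(1+s)m_{00}-\gamma\delta^D\eta_0,
\end{equation}
which simplifies to \eqref{eq:thetas}. As in part (i), compatibility requires $\theta(s)\in\mathcal R$.

Conversely, suppose that $\theta=\theta(s)\in\mathcal R$. Define $\gamma$ by $\gamma\delta^D=1-(1+s)\pi_0$, so that \eqref{eq:sol} holds. Let $L$ be the line \eqref{eq:line}. It contains $\pi$ and is not the diagonal. Write $\vartheta_{d1}=\theta_d$ and $\vartheta_{d0}=1-\theta_d$, and define four points
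\[
r^{1y}=\frac{(f_0(y,1),f_1(y,1))}{\vartheta_{1y}},\qquad
r^{0y}=(1,1)-\frac{(f_0(y,0),f_1(y,0))}{\vartheta_{0y}},\qquad y=0,1 .
\]
They lie in $(0,1)^2$ because $\theta\in\mathcal R$. By \eqref{eq:sol}, $r^{11}$ and $r^{01}$ lie on $L$. Since $\sum_y\vartheta_{dy}r^{dy}=\pi$ for each $d$, so do $r^{10}$ and $r^{00}$.

Choose distinct $p',p''\in L\cap(0,1)^2$, off the diagonal, with all four points strictly between them. Write $r^{dy}=\omega_{dy}p'+(1-\omega_{dy})p''$ and $\pi=\omega p'+(1-\omega)p''$. Then $\omega=\sum_y\vartheta_{dy}\omega_{dy}$ for each $d$. Give masses $\omega$ and $1-\omega$ to the profiles $(p',\mu')$ and $(p'',\mu'')$, where
\[
\mu'_d=\frac{\theta_d\,\omega_{d1}}{\omega}\in(0,1),\qquad \mu''_d=\frac{\theta_d(1-\omega_{d1})}{1-\omega}\in(0,1).
\]
This population satisfies $\cS_s$. It has $E[p]=\pi$, $E[\mu_d]=\theta_d$ and $E[p\mu_d]=\theta_dr^{d1}$, so it has the given observed law. \qed

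\subsection{Proof of Theorem \ref{thm:single}}

We use Theorem \ref{thm:general}(ii), whose proof relies only on Lemma \ref{lem:key}.

\paragraph{Sufficiency.}
In case (a), the true line is the level line through $\pi$, so it is known. By relevance it is not the diagonal. It can thus be written as $a_0p_0+a_1p_1=1$ with $a_0+a_1\ne1$, and then
\[
\theta_1=\sum_za_zm_{1z},\qquad \theta_0=\frac{\sum_za_zm_{0z}}{a_0+a_1-1}.
\]
In case (b), write $\mu_1=\alpha+\beta\mu_0$. Multiplying by $p_z$ and taking expectations gives
\begin{equation}\label{eq:outline}
\beta\theta_0=m_{1z}+\beta m_{0z}-\alpha\pi_z\quad(z=0,1),\qquad\theta_1=\alpha+\beta\theta_0 .
\end{equation}
These equations determine $\alpha$ and $\theta$ when $\delta^D\ne0$.

\paragraph{Necessity.}
By Theorem \ref{thm:general}(ii), the level sets are all treatment lines or all outcome lines.

Suppose that they are treatment lines, and that one of them passes through $(0,0)$ and is not the diagonal. Take two equally likely profiles with distinct treatment parts $p',p''$ on it. Then $\delta^D\ne0$. Add $\epsilon p_0''$ to $\mu_1'$ and subtract $\epsilon p_0'$ from $\mu_1''$. Since $p'$ and $p''$ are proportional, the observed law is unchanged, but the ATE changes by $\epsilon(p_0''-p_0')/2\ne0$. A line through $(1,1)$ is handled in the same way, using $1-p$ and $\mu_0$. So (a) holds.

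Suppose next that they are outcome lines. If $\mu_1$ is constant on one of them, take a population of three profiles on it, with $\delta^D\ne0$ and non-collinear treatment parts. On this population the functions $1$, $1-p_0$ and $1-p_1$ are linearly independent. We can therefore perturb $\mu_0$ so as to change $\theta_0$ but neither $m_{00}$ nor $m_{01}$, which contradicts identification. Likewise $\mu_0$ is constant on no level set. Hence each level set is $\mu_1=\alpha+\beta\mu_0$ with $\beta\ne0$. The coefficients of the line through $\mu$ are continuous in $\mu$, because the gradient of $h$ is continuous.

It remains to show that $\beta$ is constant. If it is not, there is a point $\mu^*$, on a level line $(\alpha^*,\beta^*)$, that has level lines of different slope arbitrarily near it. Consider a line $(\alpha,\beta)$ and moments $(\pi_z,m_{dz})$ that satisfy
\begin{equation}\label{eq:compat}
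(m_{11}-m_{10})+\beta(m_{01}-m_{00})=\alpha\,\delta^D .
\end{equation}
Then \eqref{eq:outline} defines $\theta$, and the matrix in \eqref{eq:C} has $C_{z1}=\beta C_{z0}$. For the line $(\alpha^*,\beta^*)$ and the moments of the point mass at $x^*=(\tfrac12,\tfrac12,\mu^*)$, we get $\theta=\mu^*$ and $C=0$. By continuity and Lemma \ref{lem:two}, there is a neighborhood of this line and these moments in which every solution of \eqref{eq:compat} is realized by a population on the line $(\alpha,\beta)$.

Fix a level line $(\alpha',\beta')$ in that neighborhood with $\beta'\ne\beta^*$. The two versions of \eqref{eq:compat} can be solved for $m_{11}-m_{10}$ and $m_{01}-m_{00}$ as multiples of $\delta^D$. So they have a common solution in the neighborhood with $\delta^D\ne0$. Adding a small $\epsilon$ to both $m_{00}$ and $m_{01}$ preserves both equations. By \eqref{eq:outline}, it changes the two values of the ATE by $(\beta^*-1)\epsilon$ and $(\beta'-1)\epsilon$. For some $\epsilon$ the two values differ, which contradicts identification. So (b) holds.

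\paragraph{The null.}
Under A5.a or A5.b, $\delta^Y=E[c\tau]=\delta^D\cdot ATE$, so the null is preserved. In case (a), if some line is not parallel to the diagonal, choose two points on it whose values $c',c''$ are distinct, nonzero and of the same sign. Give them equal mass, with $\tau'=\epsilon c''$ and $\tau''=-\epsilon c'$. In case (b) with $\beta\ne1$, the line through $\mu=(\tfrac12,\tfrac12)$ contains points with $\tau'=\epsilon$ and $\tau''=-\epsilon$. Give them masses $2/3$ and $1/3$, with $c''=2c'>0$. In both constructions $\delta^D\ne0$, $\delta^Y=0$ and $ATE\ne0$. \qed

\subsection{Proof of Theorem \ref{thm:max}}

Let $x,x'\in S\in\cS$. We show that $\{c(x)-c(x')\}\{\tau(x)-\tau(x')\}=0$. Lemma \ref{lem:rook} then shows that $c$ or $\tau$ is constant on $S$.

The claim is trivial if $c(x)=c(x')=0$, so assume that $c(x)\ne0$. Let $\nu_\epsilon$ put mass $1-\epsilon$ at $x=(p,\mu)$ and mass $\epsilon$ at $x'$. As $\epsilon\to0$, its observed law has $\delta^D\to c(x)$, $(\pi,\eta)\to x$ and $b_0,b_1\to0$.

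For this observed law, the choice $\theta=\eta$ gives a matrix \eqref{eq:C} with equal rows. The choice $\theta_d=\eta_d+b_0+b_1$ gives one with equal columns. Both matrices tend to zero, and both choices have $\theta_1-\theta_0=\delta$. By Lemma \ref{lem:two}, for small $\epsilon$ the observed law is generated by a population satisfying A5.a and also by one satisfying A5.b, each with $ATE=\delta$. At least one of them satisfies $\cS$. Identification implies that $\nu_\epsilon$ also has $ATE=\delta$. Hence
\[
0=\delta^Y-\delta^D\cdot ATE=\Cov(c,\tau)=\epsilon(1-\epsilon)\{c(x)-c(x')\}\{\tau(x)-\tau(x')\}.
\]
This proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:mr}}

Mark working versions with a star. If the $\eta_d$ and $b_d$ are correct, then $E[R_d\mid Z,X]=0$ and the claim follows. Suppose instead that $f$ is correct. Put $a_0=1+s-\gamma^*$ and $a_1=\gamma^*$. Then $\sum_za_z=1+s$ and $\sum_za_z\pi_z=1+(\gamma^*-\gamma)\delta^D$. Moreover,
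\begin{align*}
E[R_1^*\mid Z=z,X]&=b_1-b_1^*+\pi_z(\eta_1-\eta_1^*),\\
E[R_0^*\mid Z=z,X]&=b_0-b_0^*+(1-\pi_z)(\eta_0-\eta_0^*).
\end{align*}
Weighting by $a_z$ and summing over $z$ gives
\[
E[\psi_s^*\mid X]-\{\theta_1(s)-\theta_0(s)\}=(\gamma^*-\gamma)\,\delta^D\Big(\eta_1-\eta_1^*+\frac{\eta_0-\eta_0^*}{s}\Big).
\]
This vanishes if $\gamma$ is correct or if both $\eta_d$ are. \qed

\subsection{Proof of Theorem \ref{thm:general}}

\paragraph{Part (i).}
Let $n$ be the number of free coordinates of $F$, and fix $x\in S$. Lemma \ref{lem:key} gives linearly independent $2\times n$ matrices $B_1,\dots,B_n$ with $\tilde p^TB_j\tilde F=0$ on $S$. If every point of $S$ has $\tilde p=0$ or $\tilde F=0$, any $\ell$ and $k$ that vanish at $x$ will do. Otherwise, take a point with $\tilde p=v\ne0$ and $\tilde F=w\ne0$. The $n$ vectors $B_j^Tv$ are orthogonal to $w$, so they are linearly dependent. Hence some nonzero combination $B$ of the $B_j$ has $v^TB=0$. This matrix has rank one, so $\tilde p^TB\tilde F$ factors as $\ell(p)k(F)$.

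\paragraph{Part (ii).}
A level set $S$ is a continuously differentiable hypersurface that is closed in $\Theta$. By Lemma \ref{lem:key}, each $x\in S$ has a nonzero $q_x=\tilde p^TB_x\tilde F$ that vanishes on $S$. Taking limits along curves in $S$ through $x$ shows that the quadratic form $q_x$ vanishes on the tangent hyperplane at $x$. A quadratic form that vanishes on a hyperplane has rank at most two, and the rank of $q_x$ is twice that of $B_x$. Thus $q_x=\ell(p)k(F)$.

Either $S\subset\{k=0\}$, or $S\setminus\{k=0\}$ is a nonempty relatively open part of $S$ inside $\{\ell=0\}$. In both cases $S$ contains a nonempty relatively open subset of one of the two hyperplanes. By symmetry, let it be $H=\{\ell(p)=0\}$. Every bi-affine function that vanishes on $S$ then vanishes on $H$, so it equals $\ell(p)g(F)$ for an affine $g$. Such a function is singular at a point off $H$ only if $g=0$. Applying this to $q_{x'}$ for each $x'\in S$ gives $S\subset H$. As $S$ is open and closed in the connected set $H\cap\Theta$, it equals that set.

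Finally, $\Theta$ is a product, so nonempty sets $\{\ell(p)=0\}$ and $\{k(F)=0\}$ always meet. Distinct level sets are disjoint, so they are all of the same type.

\paragraph{Part (iii).}
We work in the field of ratios of analytic functions of the variable parameterizing $S$. Let $\mathcal A=\spn(1,p_0,p_1,p_2)$ and $\mathcal B=\spn(1,\mu_0,\mu_1)$. By hypothesis they have dimensions four and three. For $x\in S$, let $\mathcal A_x$ and $\mathcal B_x$ be the subspaces of elements vanishing at $x$, and let $t_x=\tilde\mu_1/\tilde\mu_0$. This function is nonconstant, so its powers are linearly independent. Write $\Pi_j(t)$ for the polynomials in $t$ of degree at most $j$.

We begin with a geometric progression argument familiar from linear analogues of Vosper's theorem (Bachoc et al., 2017). Lemma \ref{lem:key} gives two independent pairs $(a,a')\in\mathcal A_x^2$ with $a+t_xa'=0$. So $\mathcal A_x\cap t_x\mathcal A_x$ and $\mathcal A_x\cap t_x^{-1}\mathcal A_x$ both have dimension at least two. As $\dim\mathcal A_x=3$, they share an element $g\ne0$. Hence $(g/t_x,\,g,\,gt_x)$ is a basis of $\mathcal A_x$.

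By Lemma \ref{lem:rook}, there are $x,x'\in S$ that differ in both $p$ and $\mu$. Put $t=t_x$. At $x'$, the three basis elements of $\mathcal A_x$ do not all vanish, and the square of the middle one is the product of the other two. Their values are therefore proportional to $(1,t',t'^2)$ for some real $t'$, or to $(0,0,1)$. Let $l_1=t-t'$ in the first case and $l_1=1$ in the second, and put $v=gl_1/t$. Then
\[
\mathcal A_x\cap\mathcal A_{x'}=v\,\Pi_1(t),\qquad \mathcal A_x=v\,\Pi_2(t)/l_1 .
\]
Exchanging $x$ and $x'$ gives the same statements for $\mathcal A_{x'}$, with $t_{x'}$ in place of $t$ and some $v'$ in place of $v$. In particular, $v'$ and $v't_{x'}$ belong to $v\,\Pi_1(t)$, so $t_{x'}$ is a linear fractional function of $t$. Substitution gives $\mathcal A_{x'}=v\,\Pi_2(t)/l_2$ for some nonzero $l_2\in\Pi_1(t)$. Hence
\[
\mathcal A=\mathcal A_x+\mathcal A_{x'}\subset v\,\Pi_3(t)/(l_1l_2).
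\]
Each of $\mathcal B_x$ and $\mathcal B_{x'}$ is a multiple of $\Pi_1(t)$, and they share an element $w\ne0$. So they equal $w\,\Pi_1(t)/l_3$ and $w\,\Pi_1(t)/l_4$ for some nonzero $l_3,l_4\in\Pi_1(t)$, and
\[
\mathcal B=\mathcal B_x+\mathcal B_{x'}\subset w\,\Pi_2(t)/(l_3l_4).
\]
The constant $1$ belongs to both $\mathcal A$ and $\mathcal B$. Dividing the resulting expressions for $p_z$ and $\mu_d$ by those for $1$ completes the proof. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bachoc, C., Serra, O. and Z\'emor, G. (2017). An analogue of Vosper's theorem for extension fields. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 163, 423--452.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{Journal of the American Statistical Association}, 92, 1171--1176.

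Brinch, C. N., Mogstad, M. and Wiswall, M. (2017). Beyond LATE with a discrete instrument. \emph{Journal of Political Economy}, 125, 985--1039.

Chamberlain, G. (2010). Binary response models for panel data: identification and information. \emph{Econometrica}, 78, 159--168.

Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.

Chesher, A. (2010). Instrumental variable models for discrete outcomes. \emph{Econometrica}, 78, 575--601.

Clarke, P. S. and Windmeijer, F. (2012). Instrumental variable estimators for binary outcomes. \emph{Journal of the American Statistical Association}, 107, 1638--1652.

Cui, Y. and Tchetgen Tchetgen, E. (2021). A semiparametric instrumental variable approach to optimal treatment regimes under endogeneity. \emph{Journal of the American Statistical Association}, 116, 162--173.

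Dawid, A. P. (2003). Causal inference using influence diagrams: the problem of partial compliance. In \emph{Highly Structured Stochastic Systems}. Oxford University Press.

Dong, M. et al.\ (2025). Average treatment effect estimation with non-binary instrumental variables. arXiv:2510.14368.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

Hartwig, F. P., Wang, L., Davey Smith, G. and Davies, N. M. (2023). Average causal effect estimation via instrumental variables: the no simultaneous heterogeneity assumption. \emph{Epidemiology}, 34, 325--332.

Hern\'an, M. A. and Robins, J. M. (2006). Instruments for causal inference: an epidemiologist's dream? \emph{Epidemiology}, 17, 360--372.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62, 467--475.

Kline, P. and Walters, C. R. (2019). On Heckits, LATE, and numerical equivalence. \emph{Econometrica}, 87, 677--696.

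Liu, J., Park, C., Lee, Y., Zhang, Y., Yu, M., Robins, J. M. and Tchetgen Tchetgen, E. J. (2025). The multiplicative instrumental variable model. arXiv:2507.09302.

Locher, L., Richardson, T. and Stensrud, M. (2026). Informative inference on the average treatment effect with instrumental variables. arXiv:2610.33254.

Manski, C. F. (1990). Nonparametric bounds on treatment effects. \emph{American Economic Review}, 80, 319--323.

Matou\v sek, J. (2003). \emph{Using the Borsuk--Ulam Theorem}. Springer.

Navjeevan, M., Pinto, R. and Santos, A. (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

Ramsahai, R. R. (2012). Causal bounds and observable constraints for non-deterministic models. \emph{Journal of Machine Learning Research}, 13, 829--848.

Robins, J. M. (1989). The analysis of randomized and non-randomized AIDS treatment trials using a new approach to causal inference in longitudinal studies. In \emph{Health Service Research Methodology: A Focus on AIDS}, 113--159. U.S. Public Health Service.

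Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Communications in Statistics: Theory and Methods}, 23, 2379--2412.

Tchetgen Tchetgen, E. J. (2024). The nudge average treatment effect. arXiv:2410.23590.

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{Journal of the Royal Statistical Society, Series B}, 80, 531--550. arXiv:1611.09925.

\endgroup
\end{document}
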